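\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsthm,mathtools,enumitem,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Di}{\mathbb{D}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\Ham}{\mathrm{Ham}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
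\newtheorem{fact}[theorem]{Fact}
\newtheorem{defin}[theorem]{Definition}
\numberwithin{equation}{section}

\title{A short construction of analytic pseudo-rotations\\
with ergodicity or emergence on the sphere and the disk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of two theorems of Delaporte: the sphere
and the disk carry analytic pseudo-rotations which are ergodic, and others whose
order of local emergence is maximal. The proof does not use Berger's AbC
Principle, and it deforms no analytic structure. We run the Anosov--Katok method
on the cylinder with conjugacies which blow down analytically. These are obtained
from compositions of entire shears by one application of the contraction
principle.
\end{abstract}

\tableofcontents

\section{Introduction}

A \emph{pseudo-rotation} is a surface symplectomorphism with finitely many
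periodic points. Smooth ergodic examples go back to Anosov and Katok \cite{AK70},
whose Approximation by Conjugacy (AbC) method produces them as limits of maps
$h_k\circ R_{\alpha_k}\circ h_k^{-1}$, where $R_{\alpha_k}$ is a rational
rotation. For the limit to be analytic, all these maps must be holomorphic on one
complex neighbourhood of the surface, although the conjugacies $h_k$ grow wilder
at each step; see \cite[\S7.1]{FK04}.

This obstacle was overcome on odd spheres by Fayad and Katok \cite{FK14}, and on
the cylinder by Berger \cite{Ber22}, who used entire conjugacies. Berger's
conjugacies do not survive the collapse of a boundary circle to a point. To reach
the sphere and the disk, he proved the \emph{AbC Principle} \cite{Ber24}: the
complex and symplectic structures of a complexification are deformed at each
step, and the limit map is analytic for the limit structures. An account of this
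work is given in \cite{Flo26}. From the Principle and two constructions of
\cite{Ber22}, Delaporte \cite{Del25} deduced the following theorems.

\begin{mainthm}\label{thm:A}
Both the sphere and the closed disk admit an ergodic analytic pseudo-rotation.
\end{mainthm}

\begin{mainthm}\label{thm:B}
Both the sphere and the closed disk admit an analytic pseudo-rotation whose order
of local emergence takes the maximal value $2$.
\end{mainthm}

We prove them here without using any result of these papers. The starting point
is that blowing down is a \emph{linear} condition on jets. An analytic function
$\sum_{m\text{ even}}u_m(y)e^{2\pi im\theta}$ on the cylinder $\R/\Z\times[-1,1]$
is analytic on the sphere exactly when each $u_m$ vanishes at $\pm1$ to order at
least $|m|/2$. Take an entire map $g$ which is very close to the identity on a
long complex neighbourhood of the boundary. Its unwanted jets are polynomials in
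$y$, so they are defined, and small, on a large complex domain. We can therefore
cancel them by replacing $g$ with $g\circ(\id+a)$, where $a$ is the fixed point
of a contraction (Lemma \ref{lem:jets}). The size of $g$ away from the boundary
plays no role. This lemma, followed by an explicit correction of the Jacobian,
replaces the deformation of structures. The AbC method then converges in fixed
coordinates.

The dynamical part is shorter too. A single statement prescribes the ergodic
decomposition at each step, and it serves for both theorems. High emergence then
follows from Hoeffding's inequality, with no special treatment of the poles and
no need for the conjugacies to converge.

Several ideas are borrowed. Lemma \ref{lem:entire} is a $C^0$ version of Berger's
approximation theorem \cite[Theorem 1.8]{Ber22}, which builds on \cite{BT22}; our
proof keeps his idea of conjugating twists by small vertical shears. Blow-downs
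are used to build analytic surface maps in \cite{Ber23,Ber22}. The fixed point
argument is akin to the splitting lemmas of complex analysis, such as
\cite{For03}, and the correction of the Jacobian is the triangular map of Knothe
\cite{Kno57}. Permutations of boxes are classical in the AbC method. Obtaining
emergence from many well separated colourings is the idea of Berger and Bochi
\cite{BB21}, adapted to local emergence in \cite{Ber22}. We do not reprove the AbC
Principle in its full generality, nor its extension \cite{Del26}.

In Section \ref{sec:scheme} we set up the scheme and deduce both theorems from
three propositions. Section \ref{sec:approx} contains the approximation theorem.
In Section \ref{sec:erg} we use it to prescribe ergodic decompositions, and in
Section \ref{sec:emer} we exhibit decompositions with high emergence.

\section*{Notation}
\addcontentsline{toc}{section}{Notation}

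\paragraph{Surfaces and spaces.}
Let $\T=\R/\Z$, $\I=[-1,1]$ and $\A=\T\times\I$, with coordinates $(\theta,y)$ and
rotations $R_\alpha(\theta,y)=(\theta+\alpha,y)$. We write
\[
\zeta=e^{2\pi i\theta}\qquad\text{and}\qquad P=1-y^2 .
\]
The letter $\M$ stands for the unit sphere $\Sp\subset\C\times\R$ or the closed
unit disk $\Di\subset\C$, with its Riemannian distance. On each surface, $\Leb$ is
the normalized area. It is preserved by the projection $\varpi:\A\to\M$ given by
\[
\varpi(\theta,y)=(\sqrt P\,\zeta,\,y)\ \text{ if }\M=\Sp,\qquad
\varpi(\theta,y)=\sqrt{(1+y)/2}\;\zeta\ \text{ if }\M=\Di .
\]
On $\A$ and $\Di$, analytic means analytic on a neighbourhood. We give $\C^2$ the
maximum norm and put
\[
K_\rho=\{(\theta,y)\in\C/\Z\times\C:\ |\Im\theta|<\rho,\ |y|<\rho\}.
\]
Maps of the cylinder are written $\id+u$, with $u$ valued in $\C^2$. Such a map is
\emph{real} if $u$ is real at real points. It \emph{extends to $K_\rho$} if $u$
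has a bounded holomorphic extension to $K_\rho$. A function or a measure is
\emph{$n$-symmetric} if it is invariant under $R_{1/n}$. The map $\id+u$ is called
$n$-symmetric if $u$ is; it then commutes with $R_{1/n}$.

\paragraph{Kantorovich distance.}
For a compact metric space $X$, let $\cM(X)$ be the space of probability measures
on $X$. It is compact for the distance
$d_K(\nu,\nu')=\sup\{\int u\,d(\nu-\nu'):u\text{ is $1$-Lipschitz}\}$, which
induces the weak topology. A continuous map $h$ acts continuously on $\cM(X)$ and
on $\cM(\cM(X))$; both actions are denoted by $h_*$.

Let $\mu_y$ be the uniform measure on $\T\times\{y\}$. For a Borel map $h$ of
$\A$, let $E(h)\in\cM(\cM(\A))$ be the law of $h_*\mu_y$ when $y$ is uniform in
$\I$. The definitions give
\begin{equation}\label{eq:E}
E(h\circ g)=h_*E(g),\qquad
d_K(E(g),E(g'))\le\int_\A d(g(x),g'(x))\,d\Leb(x). \tag{$*$}
\end{equation}

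\paragraph{Emergence.}
Let $f$ preserve $\Leb$. By Birkhoff's theorem, the measures
$e^f_n(x)=\frac1n\sum_{j=1}^n\delta_{f^j(x)}$ converge for almost every $x$. The
law $\hat e(f)$ of their limit is the \emph{ergodic decomposition} of $f$, and $f$
is ergodic if and only if $\hat e(f)=\delta_{\Leb}$. With $\hat e=\hat e(f)$, the
\emph{order of local emergence} is
\[
\overline{O}\mathcal E_{loc}(f)=\limsup_{\epsilon\to0}
\int\frac{\log|\log\hat e(B(\mu,\epsilon))|}{|\log\epsilon|}\,d\hat e(\mu).
\]
It never exceeds $2$; see \cite{Hel24} or Appendix \ref{app}.

\section{An analytic AbC scheme}\label{sec:scheme}

\subsection{Regular maps}

We first single out the maps of $\A$ which blow down analytically.

\begin{defin}
A function $\A\to\R$ is \emph{regular} if it is analytic, $2$-symmetric, and
descends through $\varpi$ to an analytic function on $\Sp$. A \emph{regular map}
is an analytic diffeomorphism of $\A$ of the form $(\theta+A,\ y+PB)$, where $A$
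and $B$ are regular functions.
\end{defin}

\begin{lemma}\label{lem:fourier}
A $2$-symmetric analytic function $u=\sum_m u_m(y)\zeta^m$ on $\A$ is regular if
and only if every $u_m$ vanishes at $\pm1$ to order at least $|m|/2$. It then also
descends to an analytic function on $\Di$.
\end{lemma}

\begin{proof}
We only need to look near a collapsed circle. Put $t=P$ for the sphere and
$t=(1+y)/2$ for the disk. Then $t$ is a local analytic coordinate in $y$ which
vanishes on the circle, and $w=\sqrt t\,\zeta$ is a chart of $\M$. Expand
$u=\sum c_{mk}\zeta^mt^k$, with $m$ even and $|c_{mk}|\le C^{k+1}$. We have
\[
\zeta^mt^k=w^{k+m/2}\,\bar w^{\,k-m/2}.
\]
If $c_{mk}=0$ whenever $k<|m|/2$, then $u$ is a convergent power series in
$w,\bar w$. Conversely, an even power series in $w,\bar w$ contains only monomials
with $k\ge|m|/2$.
\end{proof}

\begin{lemma}\label{lem:group}
Every regular map $\Psi$ induces an analytic diffeomorphism $\bar\Psi$ of $\M$,
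with $\bar\Psi\circ\varpi=\varpi\circ\Psi$. The Jacobian of $\Psi$ is a regular
function, and the regular maps form a group.
\end{lemma}

\begin{proof}
The second coordinate $Y=y+PB$ satisfies $1\pm Y=(1\pm y)u_\pm$, with
$u_\pm=1\pm(1\mp y)B$. The functions $u_\pm$ are regular. They are positive on
$\A$ because $\Psi$ is a diffeomorphism preserving each boundary circle. Now
$\Psi$ multiplies the chart $w$ by $e^{2\pi iA}\sqrt{u_+u_-}$ on $\Sp$, and by
$e^{2\pi iA}\sqrt{u_+}$ on $\Di$. These factors are analytic on $\M$ and do not
vanish. So the bijection $\bar\Psi$ is analytic, with invertible differential, at
the collapsed points as well as elsewhere.

The Jacobian of $\Psi$ descends to that of $\bar\Psi$, so it is regular.
Composition with $\Psi^{\pm1}$ preserves the regular functions, and
$P\circ\Psi=Pu_+u_-$, where $u_+u_-$ and its reciprocal are regular. Hence
composites and inverses of regular maps have the required form.
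\end{proof}

We will recognize diffeomorphisms of $\A$ as follows.

\begin{fact}\label{fact}
A real holomorphic map $\id+u$ with $|u|\le1/10$ on $K_2$ embeds $\A$ in
$\T\times\R$. An embedding of $\A$ in $\T\times\R$ which sends each boundary circle
into itself has image $\A$.
\end{fact}

\begin{proof}
By Cauchy's estimates, $u$ is $\frac15$-Lipschitz on $\A$, which gives the first
claim. In the second, each circle is mapped onto itself. The image of the interior
of $\A$ is connected, avoids both circles and accumulates on both. So it lies in
the interior of $\A$, where it is open and closed.
\end{proof}

\subsection{Statements and proofs of the main theorems}

\begin{defin}
A map $h$ is \emph{admissible} if it is a regular symplectomorphism and $h^{-1}$
extends to $K_4$.
\end{defin}

The first proposition says that the AbC method converges along admissible
conjugacies, and it identifies the ergodic decomposition of the limit.

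\begin{prop}\label{prop:scheme}
Let admissible maps $h_0=\id,h_1,h_2,\dots$ be chosen one after the other. After
each choice of $h_k$ one can name an integer $q_k\ge1$ so that the following holds.
If $h_k^{-1}\circ h_{k+1}$ commutes with $R_{1/q_k}$ for every $k$, then there is a
regular symplectomorphism $f$ of $\A$, without periodic points, such that
$E(h_k)\to\hat e(f)$.
\end{prop}

By Lemma \ref{lem:group}, the induced map $\bar f$ is an analytic
symplectomorphism of $\M$. Its only periodic points are the two poles of $\Sp$, or
the centre of $\Di$. Thus \emph{$\bar f$ is an analytic pseudo-rotation}, and
$\hat e(\bar f)=\varpi_*\hat e(f)$.

The second proposition describes the freedom available at each step. A
\emph{grid} cuts $\A$ into equal columns and equal rows, which meet in
\emph{boxes}.

\begin{defin}
An \emph{$n$-decomposition} is a measure $\hat\nu=\frac1l\sum_{j=1}^l\delta_{\nu_j}$,
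where the $\nu_j\in\cM(\A)$ are $n$-symmetric, satisfy $\frac1l\sum_j\nu_j=\Leb$,
and have densities which are constant and rational on each box of some grid.
\end{defin}

\begin{prop}\label{prop:step}
Let $h$ be admissible, let $n$ be even and let $\hat\nu$ be an $n$-decomposition.
There are admissible maps $h'$ such that $h^{-1}\circ h'$ commutes with $R_{1/n}$
and $E(h')$ is arbitrarily close to $h_*\hat\nu$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The measure $\delta_{\Leb}$ is a $2q_k$-decomposition, and it is fixed by $h_{k*}$.
So Proposition \ref{prop:step} lets us choose $h_{k+1}$, in Proposition
\ref{prop:scheme}, with $d_K(E(h_{k+1}),\delta_{\Leb})\le2^{-k}$. Then
$\hat e(f)=\delta_{\Leb}$, and the pseudo-rotation $\bar f$ is ergodic.
\end{proof}

For emergence, fix $\M$. Let $\cU_k$ be the set of $\hat\nu\in\cM(\cM(\A))$ such
that, for some $\eta\in(0,1/k)$,
\begin{equation}\label{eq:U}
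(\hat\nu\otimes\hat\nu)\{(\nu,\nu'):d_K(\varpi_*\nu,\varpi_*\nu')\le\eta\}
<\exp(-\eta^{-2+1/k}).
\end{equation}
The set $\cU_k$ is open, since the mass of a closed set is upper semicontinuous.

\begin{prop}\label{prop:emer}
Let $h$ be admissible, let $q,k\ge1$ and let $\cV$ be a neighbourhood of $E(h)$.
There are an even multiple $n$ of $q$ and an $n$-decomposition $\hat\nu$ such that
$h_*\hat\nu\in\cV\cap\cU_k$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Start with $\cV_0=\cM(\cM(\A))$. Suppose that $h_k$, $q_k$ and an open set
$\cV_k\ni E(h_k)$ are given. Propositions \ref{prop:emer} and \ref{prop:step}
provide $h_{k+1}$, allowed in Proposition \ref{prop:scheme}, with
$E(h_{k+1})\in\cV_k\cap\cU_{k+1}$. Choose an open set $\cV_{k+1}\ni E(h_{k+1})$
whose closure lies in $\cV_k\cap\cU_{k+1}$. The limit $\hat e(f)$ then belongs to
every $\cU_k$, with some scale $\eta_k<1/k$.

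Put $\hat e=\hat e(\bar f)$. Any two points of a ball $B\subset\cM(\M)$ of radius
$\eta_k/2$ are at distance at most $\eta_k$. So \eqref{eq:U} gives
$\hat e(B)^2\le\exp(-\eta_k^{-2+1/k})$. For every $\mu$, we get
\[
\frac{\log|\log\hat e(B(\mu,\eta_k/2))|}{|\log(\eta_k/2)|}
\ge\frac{(2-1/k)|\log\eta_k|-\log2}{|\log\eta_k|+\log2}
\xrightarrow[k\to\infty]{}2 .
\]
Hence $\overline{O}\mathcal E_{loc}(\bar f)=2$.
\end{proof}

\subsection{Convergence of the scheme}

\begin{proof}[Proof of Proposition \ref{prop:scheme}]
We choose rationals $\alpha_k$, with reduced denominators $q_k$, and numbers
$\epsilon_k>0$. Put $f_k=h_k\circ R_{\alpha_k}\circ h_k^{-1}$, which is a regular
symplectomorphism. Start with $\alpha_0=0$, $q_0=1$ and $\epsilon_0=1/10$.

Assume that $f_{k-1}$ extends to $K_2$, with $|f_{k-1}-\id|\le1/10$ there, and that
$h_k$ has been chosen. The flow $\varphi^t=h_k\circ R_t\circ h_k^{-1}$ is the
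Hamiltonian flow of $y\circ h_k^{-1}$, a holomorphic function on $K_4$. So for small
$t$ the map $\varphi^t$ extends to $K_3$, where it tends uniformly to $\id$ as
$t\to0$. The commutation hypothesis gives
\[
f_k=\varphi^{\alpha_k-\alpha_{k-1}}\circ f_{k-1},
\]
and $f_{k-1}(K_2)\subset K_3$. Take $\alpha_k$ close enough to $\alpha_{k-1}$, with
$q_k>k$ large enough, that:
\begin{enumerate}[label=\roman*)]
\item $f_k$ extends to $K_2$, and $|f_k-f_{k-1}|\le\epsilon_{k-1}/2$ there;
\item $d_K\big(e^{f_k}_{q_k}(h_k(\theta,y)),\,h_{k*}\mu_y\big)\le1/k$ for all
$(\theta,y)\in\A$.
\end{enumerate}
For ii), note that the first measure is the image under $h_k$ of the uniform measure
on $q_k$ equally spaced points of $\T\times\{y\}$. All orbits of $f_k$ in the compact
set $\A$ have period $q_k>k$. So there is $\epsilon_k\le\epsilon_{k-1}/2$ such that
every continuous $f:\A\to\A$ within $\epsilon_k$ of $f_k$ satisfies:
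\begin{enumerate}[label=\roman*),resume]
\item $f$ has no periodic point of period at most $k$;
\item $d_K(e^f_{q_k}(x),e^{f_k}_{q_k}(x))\le1/k$ for all $x\in\A$.
\end{enumerate}
Summing i) gives $|f_k-\id|\le1/10$ on $K_2$, so the induction continues.

By i), the maps $f_k$ converge uniformly on $K_2$ to a real holomorphic map $f$ of
Jacobian $1$, and $|f-f_k|\le\epsilon_k$ for all $k$. The orders of vanishing in Lemma
\ref{lem:fourier} pass to the limit, so $f=(\theta+A,y+PB)$ with $A,B$ regular. By
Fact \ref{fact}, $f$ is a regular map, and by iii) it has no periodic point. As $h_k$
preserves $\Leb$, ii) and iv) show that the law of $e^f_{q_k}$ is within $2/k$ of
$E(h_k)$. This law tends to $\hat e(f)$ by Birkhoff's theorem.
\end{proof}

\section{Approximation by regular maps}\label{sec:approx}

Let $\Ham_n$ be the group generated by the time-one maps of the smooth
$n$-symmetric Hamiltonians on $\T\times\R$ with compact support in $\T\times(-1,1)$.
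The purpose of this section is to prove the following.

\begin{theorem}\label{thm:approx}
Let $n$ be even and $\rho\ge2$. Every $\phi\in\Ham_n$ is the uniform limit on $\A$ of
$n$-symmetric regular symplectomorphisms which extend to $K_\rho$.
\end{theorem}

We approximate $\phi$ by entire maps, then correct their jets, and finally correct
their Jacobian. We use the following complex neighbourhoods of $\partial\A$:
\[
W(s,r)=\{(\theta,y)\in\C/\Z\times\C:\ |\Im\theta|\le s,\ |P(y)|\le r\}.
\]

\subsection{Entire maps}

\begin{lemma}\label{lem:entire}
For every $\phi\in\Ham_n$ there is $r\in(0,1/10)$ with the following property. For
each $s>0$ there are entire, real, $n$-symmetric maps $g_i$ of Jacobian $1$, which
restrict to diffeomorphisms of $\T\times\R$, and such that $g_i\to\phi$ uniformly on
$\T\times\R$ and $g_i\to\id$ uniformly on $W(s,3r)$.
\end{lemma}

\begin{proof}
Take $d\in(0,1/4)$ such that the Hamiltonians used to write $\phi$ are supported in
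$\{|y|\le1-3d\}$, and put $r=d/12$. Fix $s$. A \emph{tilted twist} is a map
$V^{-1}\circ T\circ V$, with
\[
V(\theta,y)=(\theta,y+v(\theta)),\qquad T(\theta,y)=(\theta+\tau(y),y).
\]
Here $\tau$ is smooth and supported in $\{|y|\le1-3d\}$, and $v$ is a real
$n$-symmetric trigonometric polynomial with $|v|\le d/2$ on $\{|\Im\theta|\le s+1\}$.
If $\psi'=\tau$, this is the time-one map of the Hamiltonian $\psi(y+v(\theta))$, whose
whole flow consists of tilted twists.

By Fourier expansion in $\theta$, each Hamiltonian $H$ used to write $\phi$ is a $C^1$
limit of finite sums of products $\tau(y)v(\theta)$, with $\tau$ and $v$ as above.
Moreover
\[
\tau(y)v(\theta)=\lim_{t\to0}\frac{\psi(y+tv(\theta))-\psi(y)}{t}
\quad\text{in the $C^1$ topology.}
\]
So the vector field of $H$ is a uniform limit of finite sums $X_1+\dots+X_l$ of
compactly supported fields whose flows $\varphi_j^t$ consist of tilted twists. By
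Gronwall's lemma, the time-one maps of these sums converge uniformly to that of $H$.
By the Lie--Trotter formula, the time-one map of $X_1+\dots+X_l$ is the uniform limit
of $(\varphi_1^{1/N}\circ\dots\circ\varphi_l^{1/N})^N$. Hence $\phi$ is a uniform limit
of finite compositions of tilted twists.

Fix one such composition, and replace each $\tau$ in it by the entire function
\[
\tau_N(y)=\sqrt{N/\pi}\int_\R\tau(t)\,e^{-N(y-t)^2}dt .
\]
As $N\to\infty$, $\tau_N\to\tau$ uniformly on $\R$, so the new composition tends to the
old one uniformly on $\T\times\R$. If $|y\mp1|\le d$ and $\tau(t)\ne0$, then
$\Re(y-t)^2\ge3d^2$. So $\tau_N\to0$ uniformly on these two disks. Each new factor
therefore tends to $\id$ uniformly on $\{|\Im\theta|\le s+1,\ |y\mp1|\le d/2\}$. Their
composition does so on $\{|\Im\theta|\le s,\ |y\mp1|\le d/4\}$, which contains
$W(s,3r)$.
\end{proof}

\subsection{Correction of the jets}

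\begin{lemma}\label{lem:jets}
Let $n$ be even, $\rho\ge2$ and $r\in(0,1/10)$. There are $s,\delta_0,C_0>0$ with the
following property. Let $g=\id+\gamma$ be entire, real and $n$-symmetric, with
$\delta:=\sup_{W(s,3r)}|\gamma|\le\delta_0$. Then there is a real, $n$-symmetric,
holomorphic map $a:K_\rho\to\C^2$ such that $|a|\le C_0\delta$ and
\[
g\circ(\id+a)=(\theta+A,\ y+PB)\quad\text{with $A$ and $B$ regular.}
\]
\end{lemma}

\begin{proof}
Put $\Lambda=e^{2\pi\rho}(1+\rho^2)/r$. Define $s_0$ by $e^{2\pi s_0}=\Lambda$, and let
$s=s_0+2$. Note that $1/2<|y|<2$ when $|P|\le3r$.

\emph{A Banach algebra.} Let $\cB$ be the space of series
\[
u=\sum_{m\in n\Z,\ k\ge0,\ j\in\{0,1\}}c_{mkj}\,\zeta^mP^ky^j
\quad\text{with}\quad
\|u\|:=\sum|c_{mkj}|\,\Lambda^{|m|}r^k2^j<\infty
\]
and $c_{-m,k,j}=\overline{c_{mkj}}$. Since $y^2=1-P$ has norm $1+r\le4$, this is a real
Banach algebra of functions on $W(s_0,r)$. Its norm dominates the supremum norm.

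Let $u$ be real, $n$-symmetric and holomorphic near $W(s_0+1,2r)$. Splitting it into
its even and odd parts in $y$, we write $u=u_0+yu_1$, where $u_0,u_1$ are holomorphic
functions of $(\zeta,P)$ bounded by $2\sup|u|$. Cauchy's estimates in $(\zeta,P)$ show
that $u\in\cB$ and
\begin{equation}\label{eq:cauchy}
\|u\|\le C\sup\nolimits_{W(s_0+1,2r)}|u|,
\end{equation}
for an absolute constant $C$.

\emph{The unwanted jets.} Let $\Pi:\cB\to\cB$ be the projection, of norm $1$, which
keeps the terms with $k\le|m|$. On $K_\rho$ these terms satisfy
\[
|\zeta^mP^ky^j|\le\rho\,e^{2\pi\rho|m|}(1+\rho^2)^k\le\rho\,\Lambda^{|m|}r^k .
\]
So $\Pi u$ extends holomorphically to $K_\rho$, and
\begin{equation}\label{eq:extend}
\sup\nolimits_{K_\rho}|\Pi u|\le\rho\|u\|.
\end{equation}

\emph{The fixed point.} Fix $\kappa>0$ such that the polydisks of radius $\kappa$
centred in $W(s_0+1,2r)$ lie in $W(s,3r)$. For $\beta\in\N^2$, Cauchy's estimates and
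\eqref{eq:cauchy} show that $\gamma_\beta=\partial^\beta\gamma/\beta!$ belongs to
$\cB^2$, with $\|\gamma_\beta\|\le C\delta\kappa^{-|\beta|}$. On the ball
$\|a\|\le\kappa/2$ of $\cB^2$, the map
\[
G(a):=\gamma\circ(\id+a)=\sum_\beta\gamma_\beta\,a^\beta\in\cB^2
\]
is therefore bounded by $C\delta\sum_\beta2^{-|\beta|}=4C\delta$. Its Lipschitz constant
is at most $C\delta\kappa^{-1}\sum_\beta|\beta|2^{1-|\beta|}=16C\delta/\kappa$. With
$\delta_0=\kappa/(32C)$, the map $-\Pi G$ is a contraction of this ball. Let
\[
a=-\Pi G(a)
\]
be its fixed point. By \eqref{eq:extend}, $a$ extends to $K_\rho$, where
$|a|\le4C\rho\delta$.

The map $g\circ(\id+a)$ is thus holomorphic on $K_\rho$, and near $\partial\A$ we have
\[
g\circ(\id+a)-\id=a+G(a)=(1-\Pi)G(a).
\]
The right-hand side contains only terms with $m$ even and $k\ge|m|+1$. By Lemma
\ref{lem:fourier}, each of its two components is the product of $P$ and a regular
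function.
\end{proof}

\subsection{Correction of the Jacobian}

\begin{proof}[Proof of Theorem \ref{thm:approx}]
Take $r$ from Lemma \ref{lem:entire}, then $s$ from Lemma \ref{lem:jets} applied with
$\rho+2$, and then the maps $g_i$ from Lemma \ref{lem:entire}. For large $i$ we obtain
$n$-symmetric maps $\Psi_i=g_i\circ(\id+a_i)$, with $a_i\to0$ uniformly on $K_{\rho+2}$.
They extend to $K_{\rho+2}$, and by Fact \ref{fact} they are regular for large $i$. Since
$g_i\to\phi$ uniformly on $\T\times\R$, also $\Psi_i\to\phi$ uniformly on $\A$.

As $g_i$ has Jacobian $1$, the Jacobian $J_i$ of $\Psi_i$ is that of $\id+a_i$. So
$J_i\to1$ uniformly on $K_{\rho+1}$. Put $\bar J_i(y)=\int_0^1J_i(t,y)\,dt$ and
\[
\chi_i(\theta,y)=\left(\theta+\int_0^1t\Big(\frac{J_i(\theta+t,y)}{\bar J_i(y)}-1\Big)dt,
\ \ -1+\int_{-1}^y\bar J_i\right).
\]
This map is real, $n$-symmetric and holomorphic on $K_{\rho+1}$, where it tends uniformly
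to $\id$. An integration by parts shows that the $\theta$-derivative of its first
coordinate is $J_i/\bar J_i$. So its Jacobian is $J_i$.

Write $\chi_i-\id=(A,D)$. The function $J_i$ is regular by Lemma \ref{lem:group}. The
Fourier coefficients of $A$ are constant multiples of those of $J_i/\bar J_i$, so $A$ is
regular by Lemma \ref{lem:fourier}. The function $D$ depends only on $y$. It vanishes at
$\pm1$, because $\Psi_i(\A)=\A$ gives $\int_{-1}^1\bar J_i=2$. By Fact \ref{fact},
$\chi_i$ is a regular map for large $i$.

Finally, as $\chi_i\to\id$ on $K_{\rho+1}$, for large $i$ its inverse extends to a
holomorphic map $K_\rho\to K_{\rho+1}$, which tends uniformly to $\id$. The maps
$\Psi_i\circ\chi_i^{-1}$ have Jacobian $1$ and all the required properties.
\end{proof}

\section{Prescribing the ergodic decomposition}\label{sec:erg}

We now prove Proposition \ref{prop:step}, and with it Theorem \ref{thm:A}. Let
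$\Sigma=[0,1/n]\times\I$. The \emph{half-turn} of a rectangle $Q\subset\Sigma$ is the map
of $\A$ which acts as the central symmetry on $Q$ and on each of its translates
$R_{j/n}(Q)$, and as the identity elsewhere. It is defined up to a null set.

\begin{lemma}\label{lem:turn}
Every finite composition of half-turns coincides with an element of $\Ham_n$ outside a
set of arbitrarily small measure.
\end{lemma}

\begin{proof}
All these maps preserve $\Leb$, so it suffices to treat one half-turn. Take affine
coordinates $(x_1,x_2)$ in which $Q=[-1,1]^2$, and let $N=(x_1^{2p}+x_2^{2p})^{1/p}$, with
$p$ a large integer. The function $N$ is even and homogeneous of degree $2$, so its
Hamiltonian flow commutes with the dilations and with $-\id$. Hence its level curves are
orbits of one common period $2t_0$, and the time-$t_0$ map is $-\id$.

Choose a smooth function $\xi$ which is constant near $0$, vanishes on
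$[1-\epsilon/2,\infty)$, and has $\xi'=t_0$ on $[\epsilon,1-\epsilon]$. The Hamiltonian
$\xi\circ N$ is smooth and supported inside $Q$. Its time-one map is $-\id$ on
$\{\epsilon\le N\le1-\epsilon\}$, and this set almost fills $Q$ when $p$ is large and
$\epsilon$ is small. Repeat this Hamiltonian on the translates of $Q$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:step}]
Let $\hat\nu=\frac1l\sum_j\delta_{\nu_j}$. Choose a grid whose number of columns is a
multiple of $n$, and whose boxes, which we call \emph{cells}, have diameter at most
$\epsilon$. The masses $\nu_j(C)$ of the cells are rational. Refine this grid to one with
$nL$ columns and $L$ rows, where $l$ divides $L$ and all the numbers $nL\,\nu_j(C)$ are
integers. Each row has $L$ boxes in $\Sigma$.

Give the type $j$ to $L/l$ of the rows, for each $j$. In every row of type $j$, and for
every cell $C\subset\Sigma$, give the label $C$ to $nL\,\nu_j(C)$ of the boxes in $\Sigma$.
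Each box gets exactly one label, since $\nu_j(\Sigma)=1/n$. The label $C$ is used
\[
\frac Ll\sum_j nL\,\nu_j(C)=nL^2\,\Leb(C)
\]
times, which is the number of boxes in $C$. So some permutation of the boxes of $\Sigma$
sends each box into the cell named by its label.

The half-turn of the union of two adjacent boxes exchanges them, and these transpositions
generate all permutations. Our permutation is thus induced by a composition $\sigma$ of
half-turns. For almost every $y$ in a row of type $j$, the measures $\sigma_*\mu_y$ and
$\nu_j$ give the same mass to every cell. Hence $d_K(E(\sigma),\hat\nu)\le\epsilon$. By
Lemma \ref{lem:turn} and \eqref{eq:E}, there is $\phi\in\Ham_n$ with
$d_K(E(\phi),\hat\nu)\le2\epsilon$.

Choose $\rho$ with $h^{-1}(K_4)\subset K_\rho$. Theorem \ref{thm:approx} gives an
$n$-symmetric regular symplectomorphism $g$ which extends to $K_\rho$ and is arbitrarily
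close to $\phi^{-1}$ on $\A$. Then $g^{-1}$ is close to $\phi$, and we may assume that
$d_K(E(g^{-1}),\hat\nu)\le3\epsilon$. The map $h'=h\circ g^{-1}$ is admissible, because
$g\circ h^{-1}$ extends to $K_4$. Finally $E(h')=h_*E(g^{-1})$ tends to $h_*\hat\nu$ as
$\epsilon\to0$.
\end{proof}

\section{Maximal order of local emergence}\label{sec:emer}

It remains to prove Proposition \ref{prop:emer}. We use the following case of Hoeffding's
inequality \cite{Hoe63}: two independent uniform words in $\{0,1\}^M$ differ in at most
$M/4$ places with probability at most $e^{-M/8}$.

\begin{proof}[Proof of Proposition \ref{prop:emer}]
Let $n$ be an even multiple of $q$, and let $m\ge1$. Cut $\A$ into $n$ rows and $n$
columns, which meet in \emph{blocks}. Refine this to the grid with $2nm$ columns and $nm$
rows. Each block contains $2m^2$ boxes. Group them into $m^2$ ordered pairs
$(C_i^0,C_i^1)$, in the same way in every block.

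For $1\le j\le n$ and $\omega\in\{0,1\}^{m^2}$, let $F_{j,\omega}$ be the union of the
boxes $C_i^{\omega_i}$, over all $i$ and all blocks of the $j$-th row of blocks. It has
measure $\frac1{2n}$. Put $\nu_{j,\omega}=2n\,\Leb|_{F_{j,\omega}}$, and let $\hat\nu$ be
the law of $\nu_{j,\omega}$ for uniform $(j,\omega)$. Each box lies in $F_{j,\omega}$ with
probability $\frac1{2n}$, so $\hat\nu$ is an $n$-decomposition.

\emph{Choice of $n$.} For $y$ inside the $j$-th row of blocks, both $\mu_y$ and
$\nu_{j,\omega}$ give mass $1/n$ to each block of that row. Hence
$d_K(\hat\nu,E(\id))\le3/n$. We fix $n$ so large that $h_*\hat\nu\in\cV$, whatever $m$ is.

\emph{Choice of $m$.} Let $\Gamma\subset\M$ be the image of the lines of the fine grid,
$\partial\A$ included, under $\varpi\circ h=\bar h\circ\varpi$. The map $\varpi$ sends
these lines to curves of length at most $2\pi$, and $\bar h$ is Lipschitz. So $\Gamma$ is
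a union of at most $4nm$ curves whose lengths are bounded in terms of $h$. For
$\delta\le1$, its $\delta$-neighbourhood thus has measure at most $C_h\,nm\delta$. There
is therefore $c>0$, independent of $m$, such that the $\frac cm$-neighbourhood $\Gamma'$
of $\Gamma$ has measure at most $\frac1{16n}$.

Consider two indices $(j,\omega)$ and $(j',\omega')$. Assume that $j\ne j'$, or that
$\omega$ and $\omega'$ differ in more than $m^2/4$ places. Let $F$ and $F'$ be the images
of $F_{j,\omega}$ and $F_{j',\omega'}$ under $\varpi\circ h$. Then
$\Leb(F\setminus F')\ge\frac1{8n}$. The function $u=d(\cdot,\M\setminus F)$ is
$1$-Lipschitz and vanishes outside $F$. Since $\partial F\subset\Gamma$, it is at least
$c/m$ on $F\setminus\Gamma'$. Testing with $u$ gives
\[
d_K\big(\varpi_*h_*\nu_{j,\omega},\,\varpi_*h_*\nu_{j',\omega'}\big)
\ge2n\int_{F\setminus F'}u\,d\Leb
\ge2n\cdot\frac cm\Big(\frac1{8n}-\frac1{16n}\Big)=\frac c{8m}.
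\]
By Hoeffding's inequality, our assumption on the two indices fails with probability at
most $e^{-m^2/8}$. So for the measure $h_*\hat\nu$ and the scale $\eta=c/(9m)$, the
left-hand side of \eqref{eq:U} is at most $e^{-m^2/8}$. When $m$ is large, $\eta<1/k$ and
$m^2/8>\eta^{-2+1/k}$. Hence $h_*\hat\nu\in\cU_k$.
\end{proof}

\appendix

\section{The upper bound on local emergence}\label{app}

For completeness we recall why $\overline{O}\mathcal E_{loc}\le2$. Take an
$\epsilon/8$-dense set of $O(\epsilon^{-2})$ points in $\M$. Every measure is within
$\epsilon/4$ of one carried by this set whose masses are multiples of $1/L$, for a
suitable integer $L=O(\epsilon^{-3})$. So $\cM(\M)$ has a Borel partition into
$\mathcal N$ pieces of diameter less than $\epsilon$, with
$\log\mathcal N=O(\epsilon^{-2}|\log\epsilon|)$. The ball $B(\mu,\epsilon)$ contains the
piece of $\mu$, hence $\int\hat e(B(\mu,\epsilon))^{-1}d\hat e(\mu)\le\mathcal N$. Since
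$\log\log$ is concave, Jensen's inequality gives
\[
\int\log|\log\hat e(B(\mu,\epsilon))|\,d\hat e(\mu)
\le\log\log\mathcal N\le(2+o(1))|\log\epsilon|.
\]

\end{document}
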